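# Tipping the Balance in an Environment with Memory

Claude

*Autonomous unpublished manuscript*

**Abstract:** Environmental noise can make the composition of a two-phenotype tumour bimodal, although the deterministic dynamics have a single stable state. The phase diagram is known for white noise, whereas correlated Gaussian noise has been treated by approximation and simulation. We prove that the transition occurs for every stationary Gaussian environment with a continuous non-negative covariance $C$, Markovian or not, and for arbitrary interconversion rates. It is controlled by one number, $S=\int_0^\infty e^{-t}C(t)\,dt$. If $\lambda$ is the mean selection parameter, the steady state density has exactly one peak for $S\le c_0\sqrt{1+\lambda^2}$ and at least two for $S\ge K(1+\lambda^2)$, with constants independent of $C$. The first condition is optimal up to its constant. We also obtain a sharp bound on the onset of dominance. For equal rates and Ornstein–Uhlenbeck noise of short or long correlation time $\tau$, we prove that there is a single critical intensity, with mean-field exponents. It equals $4-4\tau+o(\tau)$ and $4\tau/3+56/9+o(1)$ in the two limits, which establishes that the transition is reentrant.

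## 1. Introduction

A population made up of two phenotypes often has two preferred compositions. These may be stable states of the deterministic dynamics, between which noise causes occasional jumps. They may also be created by noise in a system that has only one stable state. The standard example of the second kind is the genetic model [1,2],

$$\frac{dq}{dt}=\frac12-q+h\,q(1-q),\tag{1}$$

where $q$ is the fraction of one type and $h$ is a selection parameter set by the environment. Suppose that $h$ has mean $\lambda$ and carries a white noise of intensity $\sigma^2$. At $\lambda=0$, the peak of the steady state probability density function (PDF) splits at $\sigma^2=2$ in the Itô convention and at $\sigma^2=4$ in the Stratonovich convention [2].

Bose [3] showed that (1) also governs an experimentally motivated tumour model [4] with non-cancer-promoting (NCP) and cancer-promoting (CP) cells. For white noise and equal interconversion rates, she obtained the phase diagram and its mean-field exponents, and described the passage from balance to dominance as $\lambda$ leaves zero.

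A tissue microenvironment has memory, and then $q$ obeys no closed Fokker–Planck equation. Two-state Markov noise can still be solved exactly [5]. For Gaussian noise there are formal treatments of very fast and very slow environments [1,2,6,7], the unified coloured noise approximation (UCNA) [8] and its refinements [9]. Using an interpolating approximation and simulations, Castro, Sánchez and Wio [10] found a reentrant transition, in which unimodality returns as the correlation time grows. Recently, Henderson and Tiffeau-Mayer [11] applied the UCNA to the log-ratio of abundances in an equivalent two-patch model. None of these Gaussian approximations comes with an error bound that determines the number of peaks. To our knowledge, the transition has not been proved even for Ornstein–Uhlenbeck (OU) noise.

In this paper we prove it for all non-negatively correlated stationary Gaussian environments, including those with power-law memory. Section 2 introduces the model and shows that the PDF has no extrema in its tails. Section 3 gives bounds on the phase diagram and on the onset of dominance that are uniform over all such environments. Section 4 locates the critical point for fast and slow OU noise and proves reentrance. Section 5 summarizes the results and their limits.

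## 2. Model of Tumour Heterogeneity in a Correlated Environment

### 2.1 Reduction to a Single Variable

The NCP and CP subpopulation sizes obey [3,4]

$$\dot n_1=k_1n_1+r_2n_2,\qquad \dot n_2=k_2n_2+r_1n_1,\tag{2}$$

with growth rates $k_i$ and interconversion rates $r_i>0$. Put $\alpha=\sqrt{r_2/r_1}$ and $n_1/n_2=\alpha e^y$, and measure time in units of $1/(2\sqrt{r_1r_2})$. With $h=(k_1-k_2)/(2\sqrt{r_1r_2})$, the NCP fraction $q$ is given by

$$\dot y=h-\sinh y,\qquad q=\frac{\alpha e^y}{1+\alpha e^y},\qquad h(t)=\lambda+\eta(t).\tag{3}$$

For $\alpha=1$ this is (1). **Throughout, $\eta$ is a centred stationary Gaussian process with continuous covariance $C\ge0$ and $C(0)>0$.**

The distance $\Delta$ between two solutions of (3) satisfies $\dot\Delta\le-2\sinh(\Delta/2)$, so $\tanh(\Delta/4)$ decays at least as fast as $e^{-t}$. Solutions started further and further in the past therefore converge, uniformly in the initial value and the noise path, to a unique stationary solution. This solution is increasing in $h$. We write $y,q$ for the values at time zero and $p$ for the PDF of $q$.

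The two control parameters are

$$S=\int_0^\infty e^{-t}C(t)\,dt,\qquad \mu=\sqrt{1+\lambda^2}.\tag{4}$$

Here $S$ is the variance of the linear response $L(s)=\int_0^\infty e^{-t}\eta(s-t)\,dt$, and $\mu$ is the deterministic relaxation rate.

The integrated noise $B(t)=\int_{-t}^0\eta$ has variance $V(t)=2\int_0^t(t-u)C(u)\,du$. The function $V$ is convex and increasing, $\sqrt V$ is subadditive, and

$$S=\frac12\int_0^\infty e^{-t}V(t)\,dt,\qquad V(t)\le2St\lceil t\rceil.\tag{5}$$

The inequality follows from $t-u\le te^{-u}$ when $t\le1$, and from subadditivity otherwise.

Below, $K$ and $K_j$ denote constants that may change from line to line. They are independent of $C$, $\lambda$ and $\alpha$, except in arguments about a fixed sequence or compact set of parameters.

### 2.2 Response to Past Fluctuations

Let $q_j(t_1,\dots,t_j)$ be the functional derivative of $q$ with respect to $h(-t_1),\dots,h(-t_j)$. Linearizing (3) gives

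$$q_1(t)=q(1-q)f(t),\qquad f(t)=\exp\Big(-\int_{-t}^0\cosh y(s)\,ds\Big).\tag{6}$$

All higher responses are controlled by the first:

$$|q_j(t_1,\dots,t_j)|\le K_j\,q_1(\max_i t_i).\tag{7}$$

To see this, write $e^y=m_1/m_2$, where $m$ is a positive solution of

$$\dot m=\frac12\begin{pmatrix}h&1\\1&-h\end{pmatrix}m.\tag{8}$$

Since $(\ln m_1m_2)^{\cdot}=\cosh y$, we have $q_1(t)=\alpha m_1(-t)m_2(-t)/\mathcal N^2$ with $\mathcal N=\alpha m_1(0)+m_2(0)$. By symmetry of $q_j$, take $t=\max t_i$ and differentiate at the later times, keeping $m(-t)$ fixed. Each derivative of $\mathcal N$ inserts $\frac12\mathrm{diag}(1,-1)$ into a product of non-negative matrices, so every derivative is at most $\mathcal N$ in modulus. This proves (7). The bounds hold for any finite starting time and pass to the stationary limit.

Define $(\phi,\psi)_C=\iint C(t-u)\phi(t)\psi(u)\,dt\,du$. The associated norm is translation invariant. Because $C\ge0$, it is also monotone: $|\phi|\le\psi$ implies $\|\phi\|_C\le\|\psi\|_C$. The Malliavin derivative $D^jq$, which is the $j$th gradient of $q$ in standard Gaussian coordinates [12], is the kernel $q_j$ with the corresponding tensor norm. Put

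$$\rho_j=\frac{\|D^jq\|}{\|Dq\|},\qquad \kappa^2=\rho_2^2+\rho_3,\qquad R(t)=\frac{\|f1_{[t,\infty)}\|_C}{\|f\|_C}.$$

From $f(t+u)\le e^{-u}f(t)$ we get $R(t+u)\le e^{-u}R(t)$.

By (7), $|q_j|\le K_j\sum_i q_1(t_i)\prod_{l\ne i}1_{t_l\le t_i}$. Also $(1_{[0,t]},1_{[0,u]})_C\le\sqrt{V(t)V(u)}$. Hence, for $j\ge2$,

$$\rho_j^2\le K_j\iint V(t)^{j-1}\,\frac{C(t-u)f(t)f(u)}{\|f\|_C^2}\,dt\,du.$$

The fraction is a probability density. By the Cauchy–Schwarz inequality, its $t$-marginal has tail at most $R(t)$. We insert (5) and integrate by parts. The range $t>1$ contributes at most $K_jS^{j-1}R(1)$, so

$$\rho_j^2\le K_j\big\langle(ST)^{j-1}\big\rangle,\qquad \kappa^2\le K\big\langle(ST)^2\big\rangle^{1/2}.\tag{9}$$

Here $\langle\cdot\rangle$ averages, at fixed environment, over a memory time $T\in[0,1]$ whose tail is $R(t)$ for $t<1$.

Strong selection shortens the memory. In Appendix A we prove that

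$$\mathbb E R(t)\le Ke^{-\mu t/2}\qquad(0\le t\le1,\ S\le\mu/50).\tag{10}$$

Call a sequence of models $(C,\lambda,\alpha)$ *admissible* if $S$ is bounded or $S/\mu\to0$. Along such a sequence, for all $j\ge2$ and $r,\theta>0$,

$$\limsup\mathbb E\rho_j^r<\infty,\qquad \limsup\mathbb Ee^{\theta\kappa^2}<\infty.\tag{11}$$

For bounded $S$ this follows from $T\le1$. If $S/\mu\to0$, then (10) says that $\mu T$ has an exponential tail, and Jensen's inequality gives $\mathbb E\rho_j^r\to0$. Convexity of $s\mapsto\cosh\sqrt s$ gives $\mathbb Ee^{\theta\kappa^2}\le2\mathbb E\langle e^{K\theta ST}\rangle$, which stays bounded.

### 2.3 Extrema of the Steady State PDF

Smooth convergence of densities by Malliavin calculus is well established [13,14], and part (i) below is of that kind. Such convergence cannot exclude small peaks in the tails. Part (ii) does so.

**Lemma.** *Along an admissible sequence, put $X=(q-\mathbb Eq)/\bar g$, where $\bar g=\exp\mathbb E\ln\|Dq\|$.*

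*(i) The PDF of $X$ is smooth on the real line, and each of its derivatives is eventually uniformly bounded.*

*(ii) There is $v_0>0$ such that, eventually, $p'(a)<0$ wherever $0<\mathbb P(q>a)\le v_0$, and $p'(a)>0$ wherever $0<\mathbb P(q<a)\le v_0$.*

*Proof.* Put $w=1/\|DX\|$ and $N=wDX$. Then $\mathbb E\ln w=0$, $\|D\ln w\|\le\rho_2$ and $\|DN\|\le\rho_2$. For each fixed model the $\rho_j$ are bounded, by (9). The Maurey–Pisier inequality [15],

$$\mathbb Ee^{r(F-\mathbb EF)}\le\mathbb Ee^{\pi^2r^2\|DF\|^2/8},$$

and (11) show that every positive or negative moment of $w$ is eventually bounded. The same follows for the moments of $\|D^jX\|=\rho_j/w$.

Let $\delta$ be the adjoint of $D$. For smooth functionals $F$,

$$\mathbb E[\phi'(X)F]=\mathbb E[\phi(X)\,\delta(FwN)].\tag{12}$$

The operator $\delta$ is continuous between Gaussian Sobolev spaces, with universal constants [12]. Iterating (12) proves (i).

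For (ii) it suffices to treat the upper tail of $X$. Let $A=\{X>a\}$ and $v=\mathbb P(A)>0$. Write $D_N$ for differentiation along $N$, and set

$$b=D_N\ln w,\qquad Z=w^{-2}\delta(w^2N)=\delta(N)-2b,\qquad Y=D_NN.$$

We have $\delta(wN)=w(Z+b)$ and the commutation relation $D_N\delta(N)=1+\delta(Y)+\mathrm{tr}\,(DN)^2$. Two applications of (12) give the following identity of Bochner–Reilly type:

$$-p_X'(a)=\mathbb E\Big[1_Aw^2\big(Z^2+bZ-1-\delta(Y)-\mathrm{tr}\,(DN)^2+D_Nb\big)\Big].$$

Since $N$ has unit length, $Y$ is orthogonal to $DX$. Approximating $1_A$ by smooth functions of $X$ therefore gives

$$\mathbb E[1_Aw^2\delta(Y)]=2\,\mathbb E[1_Aw^2D_Y\ln w].$$

Moreover $|b|\le\rho_2$, $\|Y\|\le\rho_2$ and $|\mathrm{tr}\,(DN)^2|\le\rho_2^2$. Differentiating $b=-wD^2X[N,N]$ gives $|D_Nb|\le\rho_3+3\rho_2^2$. If $\nu$ denotes the normalized average with weight $1_Aw^2$, we obtain

$$\frac{-p_X'(a)}{\mathbb E[1_Aw^2]}\ge\frac12\nu(Z^2)-1-7\nu(\kappa^2).\tag{13}$$

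We bound $\nu(Z^2)$ from below by isoperimetry. Let $\Phi$ be the standard normal distribution function and $I=\Phi'\circ\Phi^{-1}$. The Gaussian isoperimetric inequality in co-area form [16] states that

$$\mathbb E\|DF\|\ge\int_0^\infty I(\mathbb P(F>s))\,ds\qquad(F\ge0).$$

If $F$ vanishes outside $A$, concavity of $I$ gives $\mathbb E\|DF\|\ge J\,\mathbb EF$, where $J=I(v)/v$.

Take $F=\phi(X)w^2$, with $\phi$ smooth, bounded, non-decreasing and zero on $(-\infty,a]$. By (12), $\mathbb E[\phi'(X)w]=\mathbb E[FZ]$, so $\mathbb E\|DF\|\le\mathbb E[F(Z+2\kappa)]$. Letting $\phi$ increase to the indicator gives $J\le\nu(Z)+2\nu(\kappa)$. Thus $J^2\le2\nu(Z^2)+8\nu(\kappa^2)$, and the right side of (13) is at least

$$\tfrac14J^2-1-9\nu(\kappa^2).\tag{14}$$

Finally, $v^2\le\mathbb E[1_Aw^2]\,\mathbb Ew^{-2}$. Jensen's inequality and (11) give

$$e^{72\nu(\kappa^2)}\le\frac{\mathbb E[w^2e^{72\kappa^2}]}{\mathbb E[1_Aw^2]}\le\frac K{v^2}.$$

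Hence $9\nu(\kappa^2)\le\frac14\ln(1/v)+K$. Since $J^2\sim2\ln(1/v)$ as $v\to0$, (14) is positive for all sufficiently small $v$. ∎

## 3. Phase Diagram for Arbitrary Correlations

We call $p$ *unimodal* if $p'$ has exactly one zero in $(0,1)$.

**Theorem 1.** *There are an absolute constant $c_0>0$ and constants $K_\alpha<\infty$, depending only on $\alpha$, such that for every covariance $C\ge0$, every $\lambda$ and every $\alpha$:*

*(a) $p$ is unimodal if $S\le c_0\sqrt{1+\lambda^2}$;*

*(b) $p$ has at least two peaks if $S\ge K_\alpha(1+\lambda^2)$.*

*At fixed $\alpha$, the law of $q$ tends to the bipolar law, with mass $1/2$ at each of $0$ and $1$, as $S/(1+\lambda^2)\to\infty$, uniformly in $C$. Statement (a) is false with $c_0=2$.*

In particular, raising the amplitude of any such noise carries the population from one peak to at least two. The proof uses a bound on dominance, which we derive first.

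### 3.1 From Balance to Dominance

**Theorem 2.** *Fix $a\in(0,1)$ and let $\Pi(\lambda)=\mathbb P(q>a)$. Then $\Pi$ increases strictly from $0$ to $1$ as $\lambda$ runs over the real line, and for $d>0$,*

$$0<\Phi^{-1}(\Pi(\lambda+d))-\Phi^{-1}(\Pi(\lambda))\le d/\sqrt S.\tag{15}$$

*Equality holds on the right for a frozen environment, $C\equiv S$.*

Taking $a=1/2$ gives a unique balance point $\lambda_b$, at which $\Pi=1/2$. It is zero for equal rates. For $\lambda>\lambda_b$, the probability of NCP dominance is at most $\Phi((\lambda-\lambda_b)/\sqrt S)$. At given $S$, no environment in our class tips the balance faster than a frozen one.

*Proof.* Since $e^tf(t)$ is non-increasing, $f$ is a mixture of the functions $f_s(t)=e^{-t}1_{t<s}$, $0<s\le\infty$. For each of them,

$$(f_s,f_\infty)_C=\mathrm{Cov}\big(L(0)-e^{-s}L(-s),L(0)\big)\ge S(1-e^{-s})=S\int f_s.$$

Split $\eta$ into its projection on $\xi=L(0)/\sqrt S$ and an independent remainder. At fixed remainder,

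$$\partial_\xi y=\frac{(f,f_\infty)_C}{\sqrt S}\ge\sqrt S\int f=\sqrt S\,\partial_\lambda y>0.\tag{16}$$

By (A3), symmetry and monotonicity, $y\to\pm\infty$ almost surely as $\lambda\to\pm\infty$. By (16) the same holds as $\xi\to\pm\infty$. So $q=a$ has a unique root $\xi_*(\lambda)$, and $0<-\partial_\lambda\xi_*\le1/\sqrt S$. Consequently

$$\Pi(\lambda)<\Pi(\lambda+d)\le\mathbb P\big(\xi+d/\sqrt S>\xi_*(\lambda)\big).$$

By the Neyman–Pearson lemma, a half-space in $\xi$ gains the most probability under this shift among all events of probability $\Pi(\lambda)$. This gives (15). For frozen noise $\sinh y=\lambda+\sqrt S\,\xi$, so equality holds. ∎

### 3.2 Region of Unimodality

If Theorem 1(a) fails for every $c_0$, there is a sequence of non-unimodal models with $S/\mu\to0$. It is admissible, and $\mathbb E\rho_2^r\to0$ for all $r$. The Gaussian Poincaré inequality gives $\mathrm{Var}\ln w\to0$. With the moment bounds on $w$, it follows that

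$$\mathbb E\|DX\|^2\to1,\qquad \mathbb E\|D^2X\|^2\to0.$$

In the Wiener chaos expansion of $X$, the terms of order two and higher therefore tend to zero in $L^2$, and the variance of the linear term tends to one. Thus $X$ converges in law to a standard normal variable.

By Lemma (i) and the Arzelà–Ascoli theorem, the PDFs converge in $C^2$ on bounded intervals. Choose $\ell$ with $\mathbb P(|X|>\ell)\le v_0$. Eventually $p_X'$ has exactly one zero in $[-\ell,\ell]$. Theorem 2 gives $0<\mathbb P(q>a)<1$ for all $a\in(0,1)$, so Lemma (ii) excludes every other zero. This contradiction proves (a).

To check optimality, take $\alpha=1$ and put $\Psi(y)=\partial_y\ln p(q(y))$. For frozen noise, a change of variables gives

$$\Psi_{\rm frozen}=\frac{(\lambda-\sinh y)\cosh y}{S}+\tanh y+\tanh\frac y2.\tag{17}$$

At $\sinh y=\pm1$, the last two terms sum to $\pm(3/\sqrt2-1)$, which exceeds one in modulus. The first term is at most $2\mu/S$ in modulus. For $S\ge2\mu$, therefore, $\Psi$ changes from negative to positive, and $p$ has at least two peaks.

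### 3.3 Region of Bimodality

Consider any sequence with $S/\mu^2\to\infty$. At $\lambda=0$ the law of $y$ is symmetric, so (15) gives $\mathbb P(y>0)\to1/2$. We show that $\mathbb P(|y|\le\ell)\to0$ for each $\ell$.

Fix $M>0$ and define $t_*$ by $V(t_*)=M^2$. Subadditivity gives $V(t)\le M^2(1+t/t_*)^2$. Then (5) gives $S\le M^2(1+2/t_*^2)$, so $\mu t_*\to0$.

By convexity, $V(t)\le M^2t/t_*$ on $[0,t_*]$. The Sudakov–Fernique comparison with Brownian motion yields $\mathbb E\sup_{t\le t_*}|B(t)|\le2M$. Hence the event $\Omega=\{\sup_{t\le t_*}|B(t)|\le M^2\}$ has probability at least $1-2/M$.

Eventually $t_*[\,|\lambda|+\sinh(\ell+M^2+1)]<1$. On $\Omega\cap\{|y(0)|\le\ell\}$, the identity

$$y(-t)=y(0)-B(t)-\int_{-t}^0(\lambda-\sinh y)\,ds$$

then shows that $|y(-t)|$ cannot reach $\ell+M^2+1$ for $t\le t_*$. On this event, therefore,

$$|y(0)-y(-t_*)-B(t_*)|\le1.\tag{18}$$

Now condition on the part of $\eta$ independent of $\zeta=B(t_*)/M$. Since $C\ge0$, increasing $\zeta$ does not decrease $\eta$ at any time, so it does not decrease $y(-t_*)$. By (18), two values of $\zeta$ in the event differ by at most $(2\ell+2)/M$. It follows that

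$$\limsup\mathbb P(|y|\le\ell)\le\frac2M+\frac{2\ell+2}{M\sqrt{2\pi}}.$$

As $M$ is arbitrary, $q$ tends to the bipolar law. Each outer third of $(0,1)$ then eventually has more mass than the middle third. Since $p$ is continuous and vanishes at $0$ and $1$, it has at least two peaks. This completes the proof of Theorem 1. ∎

## 4. Critical-point Transition with Ornstein–Uhlenbeck Noise

Take $\alpha=1$ and $\tau\,d\eta=-\eta\,dt+\sigma\,dW$, where $W$ is a Wiener process. Then

$$C(t)=\frac{\sigma^2}{2\tau}e^{-|t|/\tau},\qquad S=\frac{\sigma^2}{2(1+\tau)}.$$

At $\lambda=0$, Theorem 1 confines the transition between two absolute multiples of $1+\tau$, for every $\tau$. We can locate it precisely when $\varepsilon=\sqrt\tau/(1+\tau)$ is small, which covers both fast and slow environments.

**Theorem 3.** *For sufficiently small $\varepsilon$ there is a number $\sigma_c^2(\tau)$ such that, at $\lambda=0$, $p$ is unimodal for $0<\sigma^2\le\sigma_c^2$ and has at least two peaks for all $\sigma^2>\sigma_c^2$. The critical exponents are those of the mean-field Ising model, and*

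$$\sigma_c^2(\tau)=\frac{4(1+\tau)^2}{1+3\tau}\left[1+\frac{\tau^2(1+27\tau)}{(1+\tau)^2(1+3\tau)^2}+O(\varepsilon^3)\right].\tag{19}$$

### 4.1 Critical Point and Critical Exponents

At fixed $S$, $V(t)$ tends to $2St$ as $\tau\to0$ and to $St^2$ as $\tau\to\infty$. The bound (5) gives tightness, so $B$ converges in law. By Section 2.1, $y$ is a uniform limit of continuous functionals of $B$, so it converges in law too.

The slow limit is (17). The fast limit solves $dy=(\lambda-\sinh y)dt+\sqrt{2S}\,dW$, whose PDF is proportional to $e^{(\lambda y-\cosh y)/S}$. It has

$$\Psi_{\rm white}=\frac{\lambda-\sinh y}{S}+\tanh\frac y2.\tag{20}$$

The equation $\Psi_{\rm white}=0$ is the extremum condition of [3], with $S$ in place of the Itô intensity used there.

Appendix B bounds every derivative of the PDF in $(y,\lambda,S)$, uniformly in $\tau$ on compact sets with $S>0$. Hence $\Psi$ converges to (17) or (20) locally uniformly, together with all its derivatives.

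Set $\lambda=0$. By Theorem 1, only a compact range of $S>0$ needs attention. In that range, Lemma (ii) and convergence in law confine the zeros of $\Psi$ to a fixed bounded interval when $\varepsilon$ is small.

In either limit, $\Psi/y$ is a positive function times $\psi(\cosh y)-1/S$, where

$$\psi_{\rm white}(c)=\frac1{1+c},\qquad \psi_{\rm frozen}(c)=\frac1{c^2}+\frac1{c(1+c)}.$$

Both have strictly negative derivative. Put $S_*=1/\psi(1)$, which is $2$ or $2/3$. For $S<S_*$ we have $\Psi/y<0$ everywhere, and for $S>S_*$ we have $\partial_y\Psi(0)>0$. Outside a neighbourhood of $S_*$, these inequalities persist for small $\varepsilon$. They give one peak and at least two peaks, respectively.

For $S$ near $S_*$, all zeros lie near $y=0$. There the strict inequalities

$$\partial_y^3\Psi<0,\qquad \partial_S\partial_y\Psi>0,\qquad \partial_\lambda\Psi>0$$

also persist. So $\partial_y\Psi(0)$ vanishes at a unique value $S_c$. Since $\Psi$ is odd in $y$, it is strictly concave for small $y>0$. It has no positive zero for $S\le S_c$, whereas $y=0$ is a strict minimum of $p$ for $S>S_c$. This gives the single threshold $\sigma_c^2=2(1+\tau)S_c$.

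Because $\Psi$ is odd under $(y,\lambda)\to(-y,-\lambda)$, its Taylor expansion begins

$$\Psi=A_1\lambda+A_2(S-S_c)y-A_3y^3+\cdots,\qquad A_i>0.$$

The displacement of a peak from $q=1/2$ thus scales as $(S-S_c)^{1/2}$ at $\lambda=0$ and as $\lambda^{1/3}$ at $S=S_c$. Its susceptibility scales as $|S-S_c|^{-1}$ on both sides.

### 4.2 Critical Line and Reentrance

We use the classical hierarchy of velocity moments, with control of the remainder. Related formal expansions appear in [6,7,9]. At $\lambda=0$, the variable $u=\sqrt\tau(\eta-\sinh y)$ obeys

$$dy=\tau^{-1/2}u\,dt,\qquad du=-u\cosh y\,dt-\tau^{-1/2}\eta\,dt+\sigma\tau^{-1/2}dW.$$

For bounded $S$, its moments are bounded uniformly in $\tau$. For $\tau\le1$ this follows from (A2) and $\mathrm{Var}(\sqrt\tau\eta)\le2S$. For $\tau\ge1$ the moments are finite by (A2), and stationarity gives

$$\mathbb Eu^{2j}\le\mathbb E|\eta||u|^{2j-1}+2S(2j-1)\,\mathbb Eu^{2j-2},$$

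which bounds them by Hölder's inequality.

Define $P_j$ by $\int\phi P_j\,dy=\mathbb E[\phi(y)u^j]$, so that $P_0$ is the PDF of $y$. Put

$$\vartheta=\frac{\tau}{1+\tau},\qquad G(y)=\frac1{1+\vartheta(\cosh y-1)}.$$

Itô's formula for $\phi(y)$ gives $P_1'=0$, so $P_1=0$ by integrability. Applied to $\phi(y)u^j$, it gives the exact identities between distributions

$$P_j=(j-1)SG\,P_{j-2}-\varepsilon G\Big(P_{j-1}\sinh y+\frac{P_{j+1}'}j\Big),\qquad j\ge1.\tag{21}$$

We first measure errors in a local Sobolev space of fixed negative order. In that space each $P_j$ is $O(1)$, by the moment bounds. The cases $j=3,5$ give $P_3,P_5=O(\varepsilon)$. The cases $j=1,2,4$ then give

$$P_2'=-P_0\sinh y,\qquad P_2=SGP_0-\tfrac12\varepsilon GP_3',\qquad P_4=3SGP_2+O(\varepsilon^2).$$

Returning to $j=3$, the terms containing $\sinh y$ cancel, and $P_3=-\varepsilon S^2G^2G'P_0+O(\varepsilon^3)$. Therefore

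$$S(GP_0)'+P_0\sinh y+\tfrac12\varepsilon^2S^2\big[G(G^2G'P_0)'\big]'=O(\varepsilon^4).\tag{22}$$

By Appendix B, the left side is bounded in every local Sobolev space of positive order. Interpolation shows that it is $O(\varepsilon^3)$ in $C^1$ near $y=0$.

Write $P_0(y)=P_0(0)(1-\chi y^2+\cdots)$. Since $G'=-\vartheta G^2\sinh y$,

$$G(G^2G'P_0)'=-\vartheta P_0(0)\Big[1-\tfrac12(13\vartheta-1+6\chi)y^2+\cdots\Big].$$

Differentiating (22) at zero gives

$$1-S(\vartheta+2\chi)+\tfrac12\varepsilon^2S^2\vartheta(13\vartheta-1+6\chi)=O(\varepsilon^3).\tag{23}$$

Since $p=4\cosh^2(y/2)P_0$, the critical point has $\chi=1/4$. Solving (23) gives

$$S_c=\frac2{1+2\vartheta}\left[1+\varepsilon^2\frac{\vartheta(1+26\vartheta)}{(1+2\vartheta)^2}+O(\varepsilon^3)\right],$$

which is (19). ∎

The two limits of (19) are

$$\sigma_c^2=4-4\tau+O(\tau^{3/2})\quad(\tau\to0),\qquad \sigma_c^2=\frac43\tau+\frac{56}9+O(\tau^{-1/2})\quad(\tau\to\infty).\tag{24}$$

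Choose a small $\tau_1$, so that $\sigma_c^2(\tau_1)<4$, and fix any $\sigma^2\in(\sigma_c^2(\tau_1),4)$. The PDF is unimodal for all sufficiently small $\tau$, has at least two peaks at $\tau_1$, and is unimodal again for all sufficiently large $\tau$. This proves reentrance of the kind reported in [10].

The first two terms of (22) are the stationary UCNA equation, and the prefactor in (19) is its threshold. The UCNA is therefore correct to first order at small $\tau$, but at large $\tau$ it gives the constant $20/9$ in place of $56/9$.

For the log-ratio studied in [11], the centre of $P_0$ turns from a maximum into a minimum at $\chi=0$, which in the frozen limit occurs at $S=1$. For large $\tau$, (23) places this change at $\sigma^2=2\tau+16+o(1)$. The UCNA value in [11], in our units, is $2\tau+4+o(1)$.

## 5. Conclusions

Noise-induced bimodality in the two-subpopulation tumour model does not require white noise, a Markovian environment or equal interconversion rates. For every non-negatively correlated Gaussian environment, the number $S$ decides between one peak and several, outside a window that is independent of the covariance. It weights the environmental correlations over one interconversion time. The same number sets the smallest possible width, $\sqrt S$, of the passage from balance to dominance. The bifurcation curves of [3] appear as the short-memory limit, and the bipolar state found there is the strong-noise limit of the whole class.

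We have not computed numerical values for $c_0$ and $K_\alpha$, and Theorem 1 does not give the exact phase boundary inside its window. Uniqueness of the threshold is proved for sufficiently fast or slow OU noise and remains open at intermediate correlation times. Covariances that change sign are not covered.

## Appendix A.

We prove (10). Let $U$ be the propagator of (8) over $[-t,0]$, with $0<t\le1$. Without noise it equals

$$\bar U=\cosh\frac{\mu t}2\,\mathrm{Id}+\frac1\mu\sinh\frac{\mu t}2\begin{pmatrix}\lambda&1\\1&-\lambda\end{pmatrix}.$$

Expand $U$ in the off-diagonal entries of (8). This writes $U_{ij}/\bar U_{ij}$ as an average of $\exp(\frac12\int\eta s)$ over paths $s=\pm1$, with deterministic positive weights. Since $C\ge0$, we have $\mathrm{Var}\int\eta s\le V(t)\le2St$.

Let $\Lambda_t$ be the largest of the eight numbers $(U_{ij}/\bar U_{ij})^{\pm1}$, and let $\|\cdot\|_r$ be the $L^r(\mathbb P)$ norm, $r\ge1$. Jensen's inequality gives

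$$\|\Lambda_t\|_r\le8e^{rSt/4}.\tag{A1}$$

The ratio $x=e^y$ satisfies $U_{12}/U_{22}\le x(0)\le U_{11}/U_{21}$. Taking $t=1/\mu$ gives $x^{\pm1}\le4\mu\Lambda_{1/\mu}^2$. Hence, for all parameters,

$$\|e^{\pm y}\|_r\le K\mu\,e^{rS/\mu}.\tag{A2}$$

The bound (10) is trivial for $|\lambda|\le1$. By symmetry, assume $\lambda\ge1$ and $S\le\mu/50$. The variable $z=1/x$ obeys $\dot z\le\frac12-hz$. With $H(t)=\lambda t+B(t)$,

$$z(0)\le z(-1)e^{-H(1)}+\frac12\int_0^1e^{-H(t)}dt.$$

For $t\le1$ we have $\|e^{-H(t)}\|_{16}\le e^{-(\lambda-16S)t}\le e^{-\lambda t/2}$. With (A2), this gives

$$\|e^{-y}\|_8\le K\mu e^{-\lambda/2}+1/\lambda\le K/\mu.\tag{A3}$$

Let $\bar x=\lambda+\mu$ be the deterministic steady state, and let $\Xi$ be the larger of $(x(-t)/\bar x)^{\pm1}$. Equations (A2) and (A3) give $\|\Xi\|_8\le K$. Now

$$\frac1{f(t)}=\frac{m_1(0)m_2(0)}{m_1(-t)m_2(-t)}=\Big(U_{11}+\frac{U_{12}}{x(-t)}\Big)\big(U_{21}x(-t)+U_{22}\big),$$

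and the noiseless value is $e^{\mu t}$. Thus $(e^{\mu t}f(t))^{\pm1}\le(\Lambda_t\Xi)^2$, whose $L^2$ norm is at most $Ke^{4St}$. In particular,

$$\|f(t)\|_2\le Ke^{-3\mu t/4}\quad(t\le1),\qquad \|1/f(1/\mu)\|_2\le K.$$

Divide time into intervals of length $1/\mu$. Their indicators all have the same $C$-norm, and $f$ is decreasing, so

$$R(t)\le\frac1{f(1/\mu)}\sum_{n\ge0}f(t+n/\mu).$$

The terms with argument above one sum to at most $2\mu f(1)$. The Cauchy–Schwarz inequality now gives

$$\mathbb ER(t)\le K\big(e^{-3\mu t/4}+\mu e^{-3\mu/4}\big)\le Ke^{-\mu t/2}.$$

## Appendix B.

Let $\alpha=1$, and let $(\lambda,S)$ range over a compact set with $S>0$. From $f\le f_\infty$ and (16),

$$q(1-q)\sqrt S\,f(1)\le\|Dq\|\le\sqrt S/4.$$

Since $\mathbb E\ln f(1)=-\mathbb E\cosh y$, (A2) bounds $\bar g$ above and below. By the proof of the Lemma, all moments of $1/\|Dq\|$ are bounded, uniformly in the covariance.

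Keep the shape $C/S$ fixed. For a smooth functional $F$ of $h$ with derivative kernels $F_j$, Gaussian differentiation gives

$$\partial_\lambda\mathbb EF=\mathbb E\int F_1(t)\,dt,\qquad \partial_S\mathbb EF=\frac1{2S}\,\mathbb E\iint C(t-u)F_2(t,u)\,dt\,du.$$

Every mixed parameter derivative of $\mathbb E\phi(q)$ is therefore a finite sum of terms $\mathbb E[\phi^{(i)}(q)Q]$. Each $Q$ is a product of kernels $q_j$, integrated against constants and copies of $C/S$.

By (7), $|q_j|\le K_je^{-\max t_i}$. For every $c>0$,

$$\iint C(t-u)e^{-c\max(t,u)}\,dt\,du=\int_0^\infty ce^{-ct}V(t)\,dt,$$

which by (5) is at most $S$ times a constant depending only on $c$. Hence $Q$ and all its Malliavin derivatives are uniformly bounded. Repeated use of (12) removes any number of derivatives from $\phi$. This bounds every derivative of $p$ in $(q,\lambda,S)$, uniformly in the covariance.

## References

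1. Arnold, L.; Horsthemke, W.; Lefever, R. White and coloured external noise and transition phenomena in nonlinear systems. *Z. Physik B* **1978**, 29, 367–373.
2. Horsthemke, W.; Lefever, R. *Noise-Induced Transitions*; Springer: Berlin, 1984.
3. Bose, I. Tipping the balance: a criticality perspective. arXiv preprint, September **2023**.
4. Li, X.; Thirumalai, D. A mathematical model for phenotypic heterogeneity in breast cancer with implications for therapeutic strategies. *J. R. Soc. Interface* **2022**, 20210803.
5. Kitahara, K.; Horsthemke, W.; Lefever, R.; Inaba, Y. Phase diagrams of noise induced transitions. *Prog. Theor. Phys.* **1980**, 64, 1233.
6. Sancho, J. M.; San Miguel, M. External non-white noise and nonequilibrium phase transitions. *Z. Physik B* **1980**, 36, 357.
7. Martin, D. et al. Statistical mechanics of active Ornstein–Uhlenbeck particles. *Phys. Rev. E* **2021**, 103, 032607.
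8. Jung, P.; Hänggi, P. Dynamical systems: a unified colored-noise approximation. *Phys. Rev. A* **1987**, 35, 4464.
9. Corso, A.; Busiello, D. M. Refining unified colored-noise approximation. arXiv:2606.16752, **2026**.
10. Castro, F.; Sánchez, A. D.; Wio, H. S. Reentrance phenomena in noise induced transitions. *Phys. Rev. Lett.* **1995**, 75, 1691.
11. Henderson, J. F. D.; Tiffeau-Mayer, A. Fluctuating environments are sufficient to drive substantial variability in species abundance across locations. arXiv:2603.02403, **2026**.
12. Nualart, D. *The Malliavin Calculus and Related Topics*, 2nd ed.; Springer: Berlin, 2006; Sections 1.3, 1.5 and 2.1.
13. Hu, Y.; Lu, F.; Nualart, D. Convergence of densities of some functionals of Gaussian processes. *J. Funct. Anal.* **2014**, 266, 814–875.
14. Herry, R.; Malicet, D.; Poly, G. Superconvergence phenomenon in Wiener chaoses. arXiv:2303.02628, **2023**.
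15. Pisier, G. Probabilistic methods in the geometry of Banach spaces. *Lecture Notes in Math.* **1986**, 1206, 167–241.
16. Ledoux, M. Isoperimetry and Gaussian analysis. *Lecture Notes in Math.* **1996**, 1648, 165–294.
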